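\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title[Lattices in the Floer complex]{Deformed symplectic cohomology\\ via lattices in the Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomerleano and Seidel determined the deformed symplectic cohomology of a monotone symplectic manifold relative to a smooth anticanonical divisor. We give a shorter proof of their theorem, over the integers. The computation takes place in the ordinary Floer complex of the closed manifold, and needs no description of the nonconstant periodic orbits.
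\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Take a closed symplectic manifold $(M,\omega)$ with $[\omega] = c_1(M)$, and a smooth symplectic hypersurface $D$ representing $c_1(M)$. The complex that computes $\SH^*(M \setminus D)$ can be deformed by counting cylinders which cross $D$, with a variable $q$ of degree $2$ recording the number of crossings. Pomerleano and Seidel \cite{PS} defined the resulting $\bZ[q]$-module $\SH^*_q(M,D)$ and computed it; for subsequent uses, see \cite{PS2}.

Their proof starts with thimbles having arbitrary orders of tangency to $D$. It then introduces a discretized action filtration, Morse theory on the real blowup of $M$, and further moduli spaces with jet constraints. These reduce the problem to the theorem of Ganatra and Pomerleano \cite{GP} on the low energy log PSS map. The proof given here uses none of these ingredients.

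\subsection{Results}
Coefficients are integers throughout. The following is \cite[Theorem 1.2.1]{PS}.

\begin{theorem} \label{th:main}
Let $z$ have degree $0$. One has a canonical isomorphism of graded groups
\begin{equation} \label{eq:main}
H^*(M)[q] \oplus \bigoplus_{w \geq 1} H^*(D)z^w \stackrel{\cong}{\longrightarrow} \SH^*_q(M,D),
\end{equation}
which is $q$-linear on the first summand.
\end{theorem}

We allow any choice of the data defining $\SH^*_q(M,D)$. The isomorphism depends on no further choices, and is compatible with the continuation maps that change those data.

\begin{corollary} \label{th:invert}
After inverting $q$, the first summand of \eqref{eq:main} gives an isomorphism $H^*(M)[q^{\pm 1}] \cong \SH^*_q(M,D)[q^{-1}]$.
\end{corollary}

The idea is as follows. Take a nondegenerate Hamiltonian on $M$ which rotates the normal bundle of $D$ clockwise with speed $\sigma$, called its slope. Inside its Floer complex over $\bZ[q^{\pm 1}]$, let $L_k$ be the $\bZ[q]$-span of the orbits outside $D$ and of $q^{-k}$ times the orbits in $D$. Positivity of intersections makes $L_k$ a subcomplex whenever $|\sigma - k| < 1$. It also shows that continuation maps preserve $L_k$ in that range, \emph{whether they raise or lower the slope}. Hence the cohomology of $L_k$ is unchanged when $\sigma$ crosses $k$, although new periodic orbits appear. For $\sigma \in (k-1,k)$ both $L_{k-1}$ and $L_k$ are subcomplexes, and $L_k/L_{k-1}$ computes $H^*(D)$. Starting from $H^*(L_0) = H^*(M)[q]$, one therefore acquires one copy of $H^*(D)$ at each step. The cap product with $D$ splits these extensions, and a continuation map identifies the direct limit with $\SH^*_q(M,D)$.

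\begin{remark}
By construction, our isomorphism turns the shift $\gamma z^w \mapsto \gamma z^{w+1}$ into $q^{-1}$ times the cap product with $D$. We do not claim that it equals the isomorphism built from thimbles in \cite{PS}.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. Borman, Sheridan and Varolg\"une\c{s} \cite{BSV} relate $\SH^*(M \setminus D)$ to Floer complexes on $M$, and use large slopes to discard the orbits on the divisor; Section \ref{sec:comparison} follows that idea. Together with \cite{BES}, their work gives a version of Corollary \ref{th:invert}. Lemmas \ref{th:winding}, \ref{th:off} and \ref{th:marked} adapt the arguments by which the deformed differential is defined in \cite[Section 2]{PS}; we prove the versions needed here. Asymptotic winding bounds go back to \cite{HWZ}, and Floer theory with orbits inside a divisor is studied in \cite[Section 6]{Se}. The cap product divided by $q$ appears, for a different purpose, in \cite[Section 8]{PS}. Our use of small perturbations is modelled on local Floer homology \cite{Fl}. What we add is the invariance of $L_k$ across an integer slope, and the computation that it makes possible.
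\end{remark}

Section \ref{sec:cylinders} establishes the intersection estimates and recalls the definition of $\SH^*_q(M,D)$. Section \ref{sec:lattices} computes the cohomology of the lattices $L_k$. Section \ref{sec:comparison} compares the two theories.

\section{Cylinders and the divisor\label{sec:cylinders}}
Our conventions agree with those of \cite{PS}. We enlarge the class of Hamiltonians slightly, so that the orbits in $D$ can be nondegenerate.

\subsection{The setup}
Fix a Hamiltonian circle action near $D$, with fixed locus $D$, which turns the normal bundle once anticlockwise. Let $h$ be its moment map, with $h|D = 0$. A \emph{Floer datum of slope} $\sigma \in \bQ^{>0} \setminus \bZ$ consists of Hamiltonians and compatible almost complex structures $(H_t,J_t)_{t \in S^1}$. Near $D$, $J_t$ must be independent of $t$ and invariant under the action. The one-periodic orbits outside $D$ must be nondegenerate. Finally, $H$ must be of one of two types.
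\begin{itemize} \itemsep.5em
\item \emph{Flat type}: $H_t + \sigma h$ is constant near $D$. The points of $D$ then form a Morse--Bott family of orbits. We put $f = 0$ in this case.
\item \emph{Morse type}: $|H| \leq 1$ everywhere, and $H_t + \sigma h = f \circ \pi$ near $D$. Here $\pi$ is an invariant tubular projection, and $f$ is a Morse function on $D$ with $|f| \leq 1/8$. We take $f$ so $C^2$-small that the orbits in $D$ are its critical points, and are nondegenerate.
\end{itemize}
Both types exist for every slope: cut off the local formula close to $D$, and perturb away from $D$.

A \emph{continuation datum} $(H_{s,t},J_{s,t})$ equals Floer data, of slopes $\sigma_\pm$, for $\pm s \gg 0$. We ask that $J_{s,t}$ preserve $TD$, that the vector field $X_{s,t}$ given by $\omega(\cdot,X) = dH$ be tangent to $D$, and that
\begin{equation} \label{eq:small}
H_{s,t}|D = f_s + (\text{locally constant}), \qquad \int \max_D |\partial_s f_s| \, ds \leq 1/2,
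\end{equation}
where $f_s$ connects the functions $f_\pm$ at the ends. There is no monotonicity condition. Linear interpolation makes the integral at most $1/4$, and we only ever concatenate two data with that stronger bound. The space of continuation data with given ends is contractible. Write
\[
\var(H) = \int \max_{S^1 \times M} |\partial_s H| \, ds.
\]

We consider finite energy solutions $u: \bR \times S^1 \rightarrow M$ of
\begin{equation} \label{eq:floer}
\partial_s u + J_{s,t}(\partial_t u - X_{s,t}) = 0,
\end{equation}
including Floer trajectories as the $s$-independent case. The limit $x_+$ at $s = +\infty$ (on the right) is the input, and $x_-$ is the output. All orbits are assumed to be nullhomologous in $M$. Put $\kappa(x) = 1$ if $x$ lies in $D$, and $\kappa(x) = 0$ otherwise. Close up each end of $u$ that converges to $D$ by a point, and let $I(u)$ be the topological intersection number of the resulting surface with $D$.

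An orbit $x$ outside $D$, bounding a surface $y$, has action $A(x) = \int H_t(x)\,dt - \int y^*\omega + y \cdot D$. Its degree is the Conley--Zehnder index determined by $y$ (normalized to extend the Morse index), plus $2\, y \cdot D$. For an orbit in $D$, take $y$ constant and omit the intersection terms. Then
\begin{align}
\label{eq:energy}
& 0 \leq E(u) = A(x_-) - A(x_+) + I(u) + \int (\partial_s H)(u)\, ds\, dt, \\
& \mathrm{index}(u) = \deg(x_-) - \deg(x_+) + 2I(u).
\end{align}

\subsection{Intersection numbers}
Everything that follows rests on the next estimate.

\begin{lemma} \label{th:winding}
(i) A solution $u$ contained in $D$ has $I(u) \geq 0$.

(ii) Any other solution meets $D$ in finitely many points, with positive multiplicities. If $n(u)$ is the sum of the multiplicities, then
\begin{equation} \label{eq:winding}
I(u) \geq n(u) + \kappa(x_+) \lceil \sigma_+ \rceil - \kappa(x_-) \lfloor \sigma_- \rfloor.
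\end{equation}
\end{lemma}

\begin{proof}
(i) The integer $I(u)$ is the symplectic area of $u$. By \eqref{eq:small} and the energy identity inside $D$, it is at least $-3/4$.

(ii) The graph of $u$ is pseudo-holomorphic in $\bR \times S^1 \times M$, for an almost complex structure preserving $\bR \times S^1 \times D$. Hence intersections are isolated and positive.

Suppose that an end of $u$, of slope $\sigma$, converges to $c \in D$. Take coordinates at $c$ in which the circle action rotates one complex coordinate $v$ and fixes the others. Along $D = \{v = 0\}$, $J$ is block diagonal and equals $i$ on the $v$-plane. The $v$-component of $X$ is $-2\pi i \sigma v + o(|v|)$ as one approaches $c$, because the Hessian of $f \circ \pi$ at $c$ vanishes in normal direction. Since $\partial_t u - X \rightarrow 0$ on the end, the $v$-component of $u$ satisfies
\[
\partial_s v + i \partial_t v = (2\pi \sigma + o(1))\, v.
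\]
Let $\nu(s)$ be the winding number of $v(s,\cdot)$. It is defined off a discrete set, and is nondecreasing by positivity. The function $g(s) = \int_{S^1} \log |v(s,t)| \, dt$ is continuous, since the zeros of $v$ have finite order. Off the same discrete set,
\[
g'(s) = \int_{S^1} \mathrm{Re}(\partial_s v/v)\, dt = 2\pi (\nu(s) + \sigma) + o(1).
\]
Now $g \rightarrow -\infty$ along the end, and $\nu + \sigma$ is monotone and never zero. This forces $\nu + \sigma < 0$ on a positive end, and $\nu + \sigma > 0$ on a negative end. For large generic $S$, the part $s \geq S$ therefore contributes $-\nu(S) \geq \lceil \sigma_+ \rceil$ to $I(u)$ if $x_+ \in D$. Likewise, the part $s \leq -S$ contributes $\nu(-S) \geq -\lfloor \sigma_- \rfloor$ if $x_- \in D$. Add the intersections in between, and let $S \rightarrow \infty$.
\end{proof}

Sequences of solutions with bounded energy have subsequences converging to \emph{broken solutions}. These consist of cylinders $u^1,\dots,u^l$, numbered from left to right, with sphere bubbles attached. Denote the orbits by $x^0 = x_-, x^1, \dots, x^l = x_+$, and the corresponding slopes by $\sigma^i$. The intersection number of a nonconstant bubble with $D$ equals its area and its Chern number, so it is positive. Let $I^i$ and $n^i$ be $I(u^i)$ and $n(u^i)$, increased by the intersection numbers of the bubbles on $u^i$. Lemma \ref{th:winding} applies to these numbers too. The total $I = \sum I^i$ is preserved in the limit.

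\begin{lemma} \label{th:off}
Take a broken solution with $x_\pm$ outside $D$. Suppose that $I = \sum m^i$, where
\[
m^i \leq n^i \;\text{ if } u^i \not\subset D, \qquad
m^i \leq \lfloor \sigma^{i-1} \rfloor - \lfloor \sigma^i \rfloor \;\text{ if } u^i \subset D.
\]
Then all $x^i$ lie outside $D$, and $I^i = n^i = m^i$.
\end{lemma}

\begin{proof}
In both cases, Lemma \ref{th:winding} gives
\[
I^i \geq m^i + \kappa(x^i) \lfloor \sigma^i \rfloor - \kappa(x^{i-1}) \lfloor \sigma^{i-1} \rfloor.
\]
The two sides have the same sum over $i$, so equality holds throughout. If $x^i$ were the leftmost orbit in $D$, then \eqref{eq:winding} would make the $i$-th inequality strict.
\end{proof}

In particular, suppose that $I = 0$ and that $\lfloor \sigma^i \rfloor$ is nonincreasing in $i$. Taking all $m^i = 0$, we see that the broken solution avoids $D$ and has no bubbles. So a generic Floer datum of either type has a Floer complex $\CF(H)$, formed entirely in $M \setminus D$. Continuation maps between these complexes exist when $\lfloor \sigma_- \rfloor \geq \lfloor \sigma_+ \rfloor$. Up to homotopy, they are unique and closed under composition. The groups $\HF^*(H)$ thus form a directed system, with limit $\SH^*(M \setminus D)$, in which any sequence with slopes tending to infinity is cofinal.

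\subsection{The deformed complex}
Consider continuation data depending on a divisor $\Sigma \in \Sym_m(\bR \times S^1)$, possibly taken modulo $s$-translation. Such a family is \emph{consistent} if, whenever the points of $\Sigma$ move apart and the cylinder breaks, the data converge to those previously chosen for the pieces, and equal Floer data on the necks. Families of this kind are built by induction on $m$. On each of them $\var(H)$ is bounded, since adding broken cylinders compactifies the parameter space.

A \emph{marked solution} is a pair $(\Sigma,u)$, where $u$ solves the equation associated to $\Sigma$, has both limits outside $D$, and satisfies $u^{-1}(D) = \Sigma$ with multiplicities. We give $\Sym_m$ its complex orientation. If the data happen to be independent of $\Sigma$, counting marked solutions is the same as counting ordinary solutions with $I(u) = m$.

In a limit of marked solutions, each component inherits a divisor $\Sigma^i$, of some degree $m^i$. Suppose that $u^i \not\subset D$. Convergence on a small circle around a point $p$ shows that the multiplicity of $\Sigma^i$ at $p$ is the local intersection number of $u^i$, plus the intersection numbers of the bubbles at $p$. In particular,
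\begin{equation} \label{eq:mn}
m^i = n^i \quad \text{if } u^i \not\subset D.
\end{equation}

\begin{lemma} \label{th:marked}
Take a moduli space of marked solutions for a generic consistent family, possibly with an extra homotopy parameter. Assume that none of its limits involves an orbit in $D$. If it has dimension $0$, it is finite. If it has dimension $1$, its noncompact ends correspond to the broken configurations made of two rigid marked solutions.
\end{lemma}

\begin{proof}
Energy is bounded by \eqref{eq:energy}, and no cylindrical component of a limit lies in $D$. Stratify the pairs $(\Sigma^i,u^i)$ by the multiplicities of $\Sigma^i$ and of $(u^i)^{-1}(D) \leq \Sigma^i$. Perturbing the data away from $D$ makes these strata regular. This is transversality with prescribed intersection multiplicities \cite[Section 6]{CM}; for Floer data one perturbs near the limiting orbits, as in \cite{FHS}.

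A multiplicity $\mu$ adds $2\mu$ to the index and imposes $2\mu$ conditions. So if $\Sigma^i$ has $j$ distinct points, the stratum has dimension $\deg(x^{i-1}) - \deg(x^i) + 2j$, before accounting for translation or the extra parameter. Collisions therefore have codimension at least $2$.

If there is no collision, any bubble has Chern number $1$, and is attached at a marked point $p$ with $u^i(p) \notin D$. Where the data are independent of $\Sigma$, this lowers the index of $u^i$ by $2$. Elsewhere we can choose the almost complex structure at $p$ generically, and lying on such a (necessarily simple) sphere is a codimension $2$ condition on $u^i(p)$.

Only breaking remains. Each break has codimension $1$, and all intersections with $D$ are then transverse, so ordinary parametrized gluing applies.
\end{proof}

Here is the definition from \cite{PS}. Fix flat Floer data $(\bar{H}_w,\bar{J}_w)$, $w \geq 0$, such that $\lfloor \sigma_w \rfloor$ is strictly increasing. Put $\CF(w) = \CF(\bar{H}_w)$. Choose generic consistent families, with $X = 0$ along $D$, over $\Sym_m(\bR \times S^1)/\bR$ and over $\Sym_m(\bR \times S^1)$. Counting marked solutions gives, respectively,
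\[
d_m: \CF^*(w) \rightarrow \CF^{*+1-2m}(w+m), \qquad
d_m^\dag: \CF^*(w) \rightarrow \CF^{*-2m}(w+m+1),
\]
where $d_0$ is the Floer differential. Every cylinder that occurs here satisfies
\begin{equation} \label{eq:gap}
m \leq \lfloor \sigma_- \rfloor - \lfloor \sigma_+ \rfloor,
\end{equation}
so Lemmas \ref{th:off} and \ref{th:marked} apply. Hence $d = \sum q^m d_m$ and $d^\dag = \sum q^m d_m^\dag$ satisfy $d^2 = 0$ and $d d^\dag = d^\dag d$. With $\eta$ of degree $-1$, one defines $\SH^*_q(M,D)$ as the cohomology of the graded $q$-complete complex
\begin{equation} \label{eq:cq}
C_q = \Big( \bigoplus_{w \geq 0} \CF(w) \oplus \eta\, \CF(w) \Big)[[q]], \qquad
x + \eta y \longmapsto dx + d^\dag y - y - \eta\, dy.
\end{equation}

\section{Lattices\label{sec:lattices}}
This section takes place in ordinary Floer theory on $M$, without marked solutions. All Floer data are of Morse type.

\subsection{Classical input}
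We use three standard facts about closed monotone symplectic manifolds.
\begin{enumerate}[label=(F\arabic*)] \itemsep.5em
\item \label{item:floer}
For nondegenerate $H$ and generic $J$, counting trajectories with weight $\pm q^{I(u)}$ defines a differential $\delta$ on the free $\bZ[q^{\pm 1}]$-module $\CF_M(H)$ generated by the orbits. Continuation solutions define chain maps in the same way. So do continuation solutions constrained by $u(0,0) \in D$; we call the resulting degree $2$ maps \emph{cap products}. Paths of data, including those obtained by gluing, define the usual chain homotopies \cite{Fl,HS,PSS}.

\item \label{item:pss}
The PSS isomorphism $H^*(\CF_M(H)) \cong H^*(M)[q^{\pm 1}]$ commutes with continuation maps. The chain maps in both directions, and the homotopies showing that they are inverse, count Morse flow lines and curves with Hamiltonian term a cutoff of $H$ \cite{PSS}, \cite[Chapter 12]{MS}.

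\item \label{item:morse}
Let $H$ be a sufficiently small multiple of a Morse function, and let $J$ be $t$-independent, with Morse--Smale gradient flow. Then the trajectories of area zero and index at most $1$ are gradient flow lines. They are regular and reproduce the Morse differential. On cohomology, this identification is compatible with continuation maps \cite[Section 7]{SZ}, \cite[Section 7]{HS}.
\end{enumerate}

To apply \ref{item:floer}, we make a generic $C^\infty$-small \emph{perturbation} of our data, which need not preserve $D$. For Floer data only $J$ is perturbed, so the orbits stay the same. Compactness and the implicit function theorem give the following principle.
\begin{enumerate}[label=(F\arabic*)] \setcounter{enumi}{3}
\item \label{item:stable}
Fix $x_\pm$ and $I$ so that the expected dimension is zero. Suppose that every broken solution of the unperturbed problem is in fact unbroken, without bubbles, and regular. Then small perturbations do not change the count.
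\end{enumerate}

\subsection{Crossing an integer slope}
If $H$ has slope $\sigma$, and $k \geq 0$ is an integer with $|\sigma - k| < 1$, define
\begin{equation}
L_k(H) = \bigoplus_x \bZ[q] \cdot q^{-k\kappa(x)} x \;\subset\; \CF_M(H).
\end{equation}

\begin{lemma} \label{th:lattice}
The following holds for all sufficiently small perturbations.

(i) The differential preserves $L_k(H)$.

(ii) For slopes in $(k-1,k+1)$, continuation maps preserve $L_k$. So do the homotopies which compare different choices and compositions.

(iii) A cap product from a slope in $(k-1,k+1)$ to a slope in $(k,k+2)$ takes $L_k$ to $qL_{k+1}$. So do the homotopies which compare different choices, and compositions with the maps from (ii).
\end{lemma}

\begin{proof}
In the bases of $L_{k_+}$ and $L_{k_-}$, a solution contributes $\pm q^{\wt(u)}$, where
\[
\wt(u) = I(u) - k_+ \kappa(x_+) + k_- \kappa(x_-).
\]
This weight is additive under breaking. We have $k_+ \leq \lceil \sigma_+ \rceil$ and $k_- \geq \lfloor \sigma_- \rfloor$. For unperturbed data, Lemma \ref{th:winding} therefore says that
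\begin{equation} \label{eq:weight}
\wt(u) \geq n(u) \;\text{ if } u \not\subset D, \qquad
\wt(u) \geq k_- - k_+ \;\text{ if } u \subset D.
\end{equation}
In (i) and (ii) we use the same $k$ at every orbit, so all broken solutions have weight at least $0$. In (iii) we use $k$ to the right of the constrained component, and $k+1$ to its left. That component has weight at least $1$, bubbles included. Indeed, either it lies in $D$, or it crosses $D$ at $(0,0)$, or it carries a bubble there. So all broken solutions have weight at least $1$.

Suppose that these bounds failed for a sequence of perturbations tending to zero. The offending solutions would have $I$ bounded above, hence bounded energy. A subsequence would converge to a broken solution for the unperturbed data which violates the same bound. This is impossible. The argument applies equally to the compactified one-parameter families that define the homotopies.
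\end{proof}

Part (ii) places no restriction on the order of the slopes. Hence the continuation maps $L_k(H_+) \rightarrow L_k(H_-)$ are homotopy equivalences over $\bZ[q]$, with inverses given by continuation in the opposite direction. They canonically identify all the modules
\[
V_k = H^*(L_k(H)), \qquad |\sigma - k| < 1.
\]
As in local Floer homology, two small perturbations of the same datum are compared by perturbing the constant continuation datum. Each diagram below involves finitely many compact families of data, so one can choose perturbations that are small enough for all of them.

There are three canonical $q$-linear maps of degree $0$:
\begin{equation}
\iota: V_k \longrightarrow V_{k+1}, \qquad
a: V_k \longrightarrow V_{k+1}, \qquad
\lambda: V_k \longrightarrow H^*(M)[q^{\pm 1}].
\end{equation}
The first comes from $L_k(H) \subset L_{k+1}(H)$, for $\sigma \in (k,k+1)$. It is well-defined because continuation maps in that range preserve both lattices. The second is $q^{-1}$ times the cap product. The third comes from $L_k(H) \subset \CF_M(H)$ and \ref{item:pss}, and satisfies $\lambda \iota = \lambda$. Put
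\[
V = \varinjlim\, (V_k,\iota).
\]
For $\sigma \in (k-1,k)$, the quotient $Q(H) = L_k(H)/L_{k-1}(H)$ is the free abelian group on the elements $q^{-k}c$, where $c$ is a critical point of $f$. It fits into a long exact sequence
\begin{equation} \label{eq:les}
\cdots \longrightarrow V_{k-1} \stackrel{\iota}{\longrightarrow} V_k \stackrel{p_k}{\longrightarrow} H^*(Q(H)) \longrightarrow \cdots
\end{equation}

\subsection{The computation}
The first step of the induction is Morse theory.

\begin{lemma} \label{th:small}
The map $\lambda$ identifies $V_0$ with $H^*(M)[q]$. For slopes in $(0,1)$, there is a canonical isomorphism $H^*(Q(H)) \cong H^*(D)$. Moreover, $p_1$ has a canonical section $\tau: H^*(D) \rightarrow V_1$.
\end{lemma}

\begin{proof}
We can compute with data as in \ref{item:morse}. The gradient $-JX$ is tangent to $D$, and at a critical point $c \in D$ the normal Hessian is negative definite. Hence, for the downward flow, the stable manifold of $c$ lies in $D$, and its unstable manifold is transverse to $D$. The Morse--Smale condition can therefore be achieved first in $D$, and then by perturbing away from $D$.

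All orbits are now constant, and powers of $q$ record symplectic area. Since $H$ is small, the energy identity shows that every curve in \ref{item:pss} has area greater than $-1$, hence at least $0$. So the PSS maps and homotopies are defined over $\bZ[q]$, which proves the first claim.

The differential on $Q(H)$ counts trajectories of area zero between points of $D$. By \ref{item:morse} and \ref{item:stable}, it is the Morse differential of $f$; the signs agree because the normal bundle is oriented. The degree of $q^{-1}c$ is the Morse index of $c$ in $D$. This gives the second claim.

Finally, $\iota: V_0 \rightarrow V_1$ has a canonical left inverse: apply $\lambda$ and discard the negative powers of $q$. So \eqref{eq:les} for $k = 1$ is a split short exact sequence. Let $\tau(\gamma)$ be the unique preimage of $\gamma$ in the kernel of that left inverse.
\end{proof}

\begin{lemma} \label{th:cap}
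Let $H_+$ and $H_-$ have slopes in $(k-1,k)$ and $(k,k+1)$ respectively, with the same $f$, $\pi$ and $J$ near $D$. Then $q^{-1}$ times a suitable cap product induces an isomorphism of complexes $\bar{a}: Q(H_+) \rightarrow Q(H_-)$.
\end{lemma}

\begin{proof}
Choose a continuation datum which, near $D$, consists of $f \circ \pi - \sigma(s) h$ and $J$. By Lemma \ref{th:lattice}(iii), $q^{-1}$ times the cap product takes $L_k$ to $L_{k+1}$, and $L_{k-1}$ to $L_k$. The matrix entries of $\bar{a}$ count constrained solutions with limits $c_\pm \in D$ and $I = 0$.

Take a broken solution of this kind for the unperturbed data, and cut it at each orbit in $D$. A piece whose cylinder lies in $D$ has $I \geq 0$. Every other piece has $I \geq 1$, by \eqref{eq:winding}. Namely, if it does not include the constrained component, its ends contribute $\lceil \sigma_\pm \rceil - \lfloor \sigma_\pm \rfloor = 1$. If it does, its ends contribute $\lceil \sigma_+ \rceil - \lfloor \sigma_- \rfloor = 0$, and the constraint contributes at least $1$. Thus all cylinders lie in $D$, and there are no bubbles.

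Since $\partial_s H = 0$ on $D$, the total energy is $f(c_-) - f(c_+)$. So either $f(c_-) > f(c_+)$, or $c_- = c_+$ and the solution is constant. For small perturbations, $\bar{a}$ is therefore triangular when the generators are ordered by the values of $f$.

At a constant solution, the linearized operator splits. The part tangent to $D$ is $s$-independent with nondegenerate limits, hence invertible. The normal part is $\partial_s + i\partial_t - 2\pi\sigma(s)$, which acts on the Fourier mode $e^{2\pi i j t}$ as $\partial_s - 2\pi(j + \sigma(s))$. This is invertible unless $j = -k$. For $j = -k$ it is onto, with kernel spanned over $\bC$ by the nowhere vanishing function
\[
e^{-2\pi i k t} \exp \Big( 2\pi \int_0^s (\sigma(s') - k)\, ds' \Big).
\]
Evaluation at $(0,0)$ maps the kernel isomorphically to the normal space of $D$. So the constant solution is regular for the constrained problem. By \ref{item:stable}, the diagonal entries of $\bar{a}$ are $\pm 1$.
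\end{proof}

\begin{proposition} \label{th:v}
The identification $H^*(M)[q] = V_0$ and the maps $\gamma z^w \mapsto a^{w-1}\tau(\gamma) \in V_w$ define a canonical isomorphism
\[
H^*(M)[q] \oplus \bigoplus_{w \geq 1} H^*(D)z^w \longrightarrow V,
\]
which is $q$-linear on the first summand.
\end{proposition}

\begin{proof}
Choose one datum with slope in each interval $(k-1,k)$, all with the same $f$, $\pi$ and $J$ near $D$. Then $p_{k+1}a = \bar{a} p_k$. Hence $p_k a^{k-1} \tau = \bar{a}^{k-1}$, which is an isomorphism by Lemma \ref{th:cap}. So \eqref{eq:les} is short exact, and exhibits $V_k$ as the direct sum of $V_{k-1}$ and $H^*(D)$, embedded by $\iota$ and $a^{k-1}\tau$. Now pass to the limit.
\end{proof}

\section{The comparison\label{sec:comparison}}
It remains to identify $V$ with $\SH^*_q(M,D)$. Modulo $q^N$, each part of the telescope can be mapped to the Floer complex of a single Hamiltonian of large slope. Modulo $q$, the resulting map is an isomorphism by cofinality, and the rest is algebra.

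\subsection{Truncation}
Fix $N \geq 1$. Set $\CF(w) = 0$ for $w < 0$, and consider the finitely generated complexes
\[
B_{r,N} = \bigoplus_{0 \leq j < N} q^j \CF(r+j),
\]
with differential $d$ modulo $q^N$. By \eqref{eq:cq}, $C_q/q^N$ is the mapping telescope of the chain maps $d^\dag: B_{r,N} \rightarrow B_{r+1,N}$. The groups to be compared are therefore
\begin{equation} \label{eq:truncated}
H^*(C_q/q^N) = \varinjlim_r H^*(B_{r,N}), \qquad
V_{[N]} = \varinjlim_k H^*(L_k/q^N L_k).
\end{equation}
The second limit is well-defined because the maps and homotopies of Lemma \ref{th:lattice} are $q$-linear.

\begin{lemma} \label{th:large}
Let $K > 0$ and $k \geq 2K + N + 1$. Take an input orbit $x_+$ outside $D$ with $A(x_+) \geq -K$.

(i) Consider a broken solution with that input, with output outside $D$, and with $I < N$. Suppose that the numbers $\var(H)$ of its components add up to less than $K$. Suppose also that its Floer data are, from left to right, first of Morse type with slope greater than $k$, and then (possibly) flat. Then none of the orbits belonging to the Morse type data lies in $D$.

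(ii) Let $x_+$ belong to a generic Morse type datum with slope in $(k,k+1)$. For small perturbations,
\begin{equation} \label{eq:delta}
\delta x_+ \equiv \sum_{0 \leq m < N} q^m \delta_m x_+ \mod q^N L_k,
\end{equation}
where $\delta_m$ counts marked solutions, with $m$ points, of the unperturbed Floer equation. The corresponding statement holds for continuation maps with $\var(H) < K$ to Morse type data with slope in $(k',k'+1)$, for $k' \in \{k,k+1\}$, modulo $q^N L_{k'}$.
\end{lemma}

\begin{proof}
An orbit $c \in D$ of a Morse type datum has $A(c) \leq 1$. By \eqref{eq:energy}, any broken solution from $x_+$ to $c$, perturbed or not, has
\begin{equation} \label{eq:lower}
I \geq -2K - 1 \geq N - k.
\end{equation}

(i) If the claim fails, the leftmost orbit in $D$ belongs to a Morse type datum. The part of the solution to its left has $I > k$ by \eqref{eq:winding}. The part to its right satisfies \eqref{eq:lower}. Together they have $I > N$, a contradiction.

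(ii) By \eqref{eq:lower}, the terms of $\delta x_+$ with output in $D$ lie in $q^N L_k$. For the other terms, (i) shows that all orbits in an unperturbed broken solution lie outside $D$. Its cylinders are therefore regular for generic data. Each nontrivial Floer trajectory contributes at least $1$ to the index, and each bubble at least $2$. So there is neither breaking nor bubbling, and \ref{item:stable} applies. Continuation maps are treated in the same way.
\end{proof}

\subsection{The map}
Fix $r \geq 0$. For $w \geq r$, $w + m < r + N$ and $\Sigma \in \Sym_m(\bR \times S^1)$, choose Hamiltonians $G^{w,\Sigma}_{s,t}$ which vanish for $s \leq 0$, equal $\bar{H}_w$ for $s \gg 0$, and have zero derivative along $D$. We make them consistent in the following sense. Points going to $+\infty$ split off cylinders carrying the Hamiltonians that define $d$. Points going to $-\infty$ split off cylinders carrying the zero Hamiltonian. These conditions are convex, so they can be met by induction on $m$.

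Only after that, choose a generic Morse type datum $(H,J)$ with slope in $(k,k+1)$, where $k$ is large. Let $\beta(s)$ be a monotone cutoff function, equal to $1$ for $s \leq -1$ and to $0$ for $s \geq 0$. We use the Hamiltonians
\begin{equation} \label{eq:family}
G^{w,\Sigma}_{s,t} + \beta(s) H_t.
\end{equation}
Complete them to a consistent family of continuation data, such that cylinders splitting off on the right carry the data for $d$, and those splitting off on the left carry $(H,J)$, regardless of their marked points. Make this family generic by small changes away from $D$.

Since $|H| \leq 1$, there is a constant $K_0 > 2$, \emph{independent of $k$}, which exceeds $\var$ on all these families, and exceeds $-A(x)$ for the finitely many input orbits $x$. By \eqref{eq:energy}, the output of any marked solution with $m < N$ has action at least $-K$, where $K = 2K_0 + N$. We assume that $k \geq 2K + N + 1$.

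Consider a limit of marked solutions. By Lemma \ref{th:large}(i), its orbits of $H$ lie outside $D$. A component contained in $D$ would therefore have flat data at both ends, and satisfy \eqref{eq:gap}. In view of \eqref{eq:mn}, Lemma \ref{th:off} shows that no orbit lies in $D$. Lemma \ref{th:marked} now provides maps $\phi_m$, from $\CF(w)$ to the span of the orbits of $H$ outside $D$, such that
\[
\sum_{i+j = m} \delta_i \phi_j = \sum_{i+j = m} \phi_i d_j.
\]
Lemma \ref{th:large}(ii) applies to all their outputs. Hence we get a chain map of degree $0$,
\begin{equation} \label{eq:phi}
\phi: B_{r,N} \longrightarrow L_k(H)/q^N L_k(H), \qquad
\phi(q^j x) = \sum_{m < N-j} q^{j+m} \phi_m(x).
\end{equation}

\begin{lemma} \label{th:independent}
For sufficiently large $k$, the induced map $H^*(B_{r,N}) \rightarrow V_{[N]}$ is independent of all choices. These maps are compatible with $d^\dag$, and so define
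\[
\Phi_N: H^*(C_q/q^N) \longrightarrow V_{[N]}.
\]
\end{lemma}

\begin{proof}
We need three chain homotopies. Each comes from a consistent family with one extra parameter.
\begin{itemize} \itemsep.5em
\item \emph{Changing the family, with $(H,J)$ fixed.} Interpolate linearly between the Hamiltonians, and connect the almost complex structures.

\item \emph{Changing $(H,J)$.} Take $(H',J')$ with slope in $(k,k+2)$. Concatenate \eqref{eq:family} on the left with a linear interpolation from $H$ to $H'$, independent of $\Sigma$. Let the gluing length decrease from $\infty$ to a finite value, and then deform linearly to $G + \beta H'$. The part $s \leq 0$ always contributes at most $3$ to $\var$. This compares the map \eqref{eq:phi} for $H'$ with the composition of $\phi$ and the continuation map, the latter being computed by Lemma \ref{th:large}(ii).

\item \emph{Changing $r$.} Concatenate the Hamiltonians $G$ for $r+1$ on the right with those defining $d^\dag$. Connect the result to the Hamiltonians $G$ for $r$, through a consistent family vanishing for $s \leq 0$. Do this before choosing $H$, and then add $\beta H$. This compares $\phi\, d^\dag$ with $\phi$.
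\end{itemize}
In each case, $\var$ is bounded independently of $k$, and every cylinder with two flat ends satisfies \eqref{eq:gap}. After increasing $K_0$, the argument preceding \eqref{eq:phi} again excludes orbits in $D$. Lemmas \ref{th:marked} and \ref{th:large}(ii) then give the homotopies. By the second one, the maps for a fixed $G$ and all large $k$ represent a single map to $V_{[N]}$. By the other two, that map is independent of $G$ and compatible with $d^\dag$.
\end{proof}

\subsection{Conclusion}
We begin with the truncated statement.

\begin{proposition} \label{th:truncated}
Each $\Phi_N$ is an isomorphism.
\end{proposition}

\begin{proof}
First let $N = 1$. Choose generic Morse type data $H_k$ with slopes in $(k,k+1)$. The quotient $L_k(H_k)/qL_{k+1}(H_k)$ is the free abelian group on the orbits outside $D$, and its differential counts solutions with $I = 0$. By Lemma \ref{th:off} and \ref{item:stable}, it is the complex $\CF(H_k)$ formed in $M \setminus D$. Modulo $q$, the inclusion of lattices factors as
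\[
L_k/qL_k \longrightarrow L_k/qL_{k+1} = \CF(H_k) \longrightarrow L_{k+1}/qL_{k+1}.
\]
Interleaving the two direct systems gives $V_{[1]} = \varinjlim_k \HF^*(H_k)$. The transition maps count continuation solutions with limits outside $D$ and $I = 0$. For the same reason as before, they are the continuation maps in $M \setminus D$. In these terms, $\Phi_1$ is induced by the continuation maps $\phi_0: \CF(\bar{H}_r) \rightarrow \CF(H_k)$. Both sequences of Hamiltonians are cofinal, so $\Phi_1$ is an isomorphism.

For $N > 1$, the map \eqref{eq:phi} takes the first of the following short exact sequences to the second:
\begin{equation} \label{eq:ses}
\begin{aligned}
& 0 \longrightarrow B_{r+1,N-1} \stackrel{q}{\longrightarrow} B_{r,N} \longrightarrow B_{r,1} \longrightarrow 0, \\
& 0 \longrightarrow L_k/q^{N-1}L_k \stackrel{q}{\longrightarrow} L_k/q^N L_k \longrightarrow L_k/qL_k \longrightarrow 0.
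\end{aligned}
\end{equation}
The maps on the outer terms are again of the form \eqref{eq:phi}. Take the direct limits of the long exact sequences, and apply induction and the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{th:v}, $V$ vanishes in negative degrees. The long exact sequence for multiplication by $q$ shows that the same is true of $V_{[1]} \cong H^*(C_q/q)$. It follows that $H^*(C_q)$ vanishes in negative degrees too. Indeed, a cocycle of negative degree is a coboundary plus $q$ times a cocycle of lower degree. Iterating this produces a primitive, because $C_q$ is $q$-complete.

For $i < 2N-1$, the long exact sequences for multiplication by $q^N$ now give the outer isomorphisms in
\[
H^i(C_q) \cong H^i(C_q/q^N) \stackrel{\Phi_N}{\longrightarrow} V^i_{[N]} \cong V^i.
\]
The maps $\Phi_N$ commute with reduction of $N$ by \eqref{eq:phi}, and with multiplication by $q$ by \eqref{eq:ses}. By Proposition \ref{th:truncated}, they assemble into an isomorphism of $\bZ[q]$-modules $\Phi: \SH^*_q(M,D) \rightarrow V$. Composing the isomorphism of Proposition \ref{th:v} with $\Phi^{-1}$ gives \eqref{eq:main}.

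By Lemma \ref{th:independent}, $\Phi$ depends only on the data defining $C_q$. Suppose we have a second set of such data, with $\lfloor \sigma_w' \rfloor \geq \lfloor \sigma_w \rfloor$; any two sets are dominated in this way by a third. The continuation map between them is defined like $d^\dag$, with components $\CF(w) \rightarrow \CF'(w+m)$. Its cylinders satisfy \eqref{eq:gap}. The third homotopy in the proof of Lemma \ref{th:independent} therefore applies to it, and shows that it intertwines the two maps $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:invert}]
Inverting $q$ turns every $L_k(H)$ into $\CF_M(H)$. Hence it turns every $\iota$, and so also $V_0 \rightarrow V$, into an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES} M. S. Borman, M. El Alami and N. Sheridan, \emph{Maurer--Cartan elements in symplectic cohomology from compactifications}, Adv. Math. 482 (2025), 110633.

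\bibitem{BSV} M. S. Borman, N. Sheridan and U. Varolg\"une\c{s}, \emph{Quantum cohomology as a deformation of symplectic cohomology}, J. Fixed Point Theory Appl. 24 (2022); arXiv:2108.08391.

\bibitem{CM} K. Cieliebak and K. Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007), 281--356.

\bibitem{Fl} A. Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. 120 (1989), 575--611.

\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem{GP} S. Ganatra and D. Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. 30 (2020); arXiv:1811.03609.

\bibitem{HS} H. Hofer and D. Salamon, \emph{Floer homology and Novikov rings}, in: The Floer memorial volume, Birkh\"auser, 1995, 483--524.

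\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II}, Geom. Funct. Anal. 5 (1995), 270--328.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd edition, Amer. Math. Soc., 2012.

\bibitem{PSS} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem{PS} D. Pomerleano and P. Seidel, \emph{Symplectic cohomology relative to a smooth anticanonical divisor}, arXiv:2408.09039.

\bibitem{PS2} D. Pomerleano and P. Seidel, \emph{The quantum connection and its mod $p$ reduction}, arXiv:2606.28256.

\bibitem{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992), 1303--1360.

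\bibitem{Se} P. Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. VIII}, arXiv:2106.00803.

\end{thebibliography}
\end{document}
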